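\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{The complete low-temperature crossover in the conductance of a quantum Hall constriction with inter-edge Coulomb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Moon and Girvin described the effect of unscreened Coulomb interactions on a quantum Hall constriction by multiplying the Luttinger liquid conductance by an approximate correction factor. Later calculations have treated the limits of weak backscattering and weak tunneling. We obtain the whole crossover between these limits in closed form. The relative error tends to zero, uniformly along the crossover, when the temperature and the pinning temperature of the barrier are both far below the Coulomb scale. The two limits turn out to be separated by a regime of thermal activation. For a barrier of any strength we also find the temperature dependence of the conductance as $T\to0$, including the prefactor. It differs from the Moon--Girvin law by a factor that no choice of their fitting parameter can absorb.
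\end{abstract}

\maketitle

The edges of a fractional quantum Hall bar offer a strongly correlated transport problem with almost no free parameters. At filling factor $\nu=1/3,1/5,\dots$ each edge is a chiral Luttinger liquid~\cite{Wen}, and a constriction acts as a point scatterer. Kane and Fisher~\cite{KF} showed that such a scatterer cuts the bar in two at zero temperature. The crossover from the conducting to the insulating state was computed numerically by Moon \emph{et al.}~\cite{MYKGF} and exactly by Fendley \emph{et al.}~\cite{FLS}. The exact solution requires short-range forces. An unscreened Coulomb interaction destroys scale invariance and drives the liquid toward a Wigner crystal~\cite{Schulz}.

Glazman \emph{et al.}~\cite{GRS} studied the tunneling of a pinned one-dimensional crystal. Fabrizio \emph{et al.}\ and Nagaosa and Furusaki~\cite{FGS} found that Coulomb forces give a conductance $G$ with $\ln G\propto-\ln^{3/2}(1/T)$. Motivated by the experiment of Milliken \emph{et al.}~\cite{Milliken}, Moon and Girvin~\cite{MG} proposed the form $G=G_LF_\chi$ for a Hall bar. Here $G_L$ is the Luttinger liquid conductance and $F_\chi$ comes from a lowest-order renormalization group equation with an adjustable cutoff. Their formula is meant for barriers that are already strong at the temperature $T_0$ where Coulomb effects set in.

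Imura and Nagaosa~\cite{IN} and Maurey and Giamarchi~\cite{MaG} gave the leading logarithms for both weak backscattering and weak tunneling. Lowest-order currents for nonlocal interactions were also studied by Cuniberti \emph{et al.}~\cite{CSK} and, more recently, by Vu \emph{et al.}~\cite{Vu}. To our knowledge the crossover between the two limits has not been calculated in the Coulomb regime.

In this paper we calculate that crossover. The result is Eq.~(\ref{main}). What makes the problem tractable is that the impedance of the bar diverges at low frequency, so that its inverse becomes a small parameter. We use methods developed for Ohmic dissipation, notably the real-time perturbation series~\cite{FZ,BLZ}, the semiclassical theory of escape rates~\cite{rate} and Korshunov's instanton~\cite{Korshunov}, and determine how the Coulomb kernel changes each of them. The derivation is asymptotic in the sense customary for these methods. We take the limit in every order of the series and estimate the corrections to the saddle point, but do not give mathematically rigorous bounds on the remainders.

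We consider an infinite bar of width $w$ with $\nu\le1/3$, and set $\hbar=k_B=e=1$. The charge density is $\partial_x\theta/\sqrt\pi$, and the constriction couples to $\varphi=2\sqrt\pi\,\theta(x=0)$. The model of Ref.~\cite{MG} has the Euclidean action
\begin{align}
S_E={}&\frac{T}{2\nu v_R}\sum_{n}\int\frac{dk}{2\pi}\,(\omega_n^2+E_k^2)\,|\tilde\theta|^2\nonumber\\
&-v_0\int_0^\beta d\tau\cos\varphi ,
\end{align}
where $\omega_n=2\pi nT$, $v_0$ is the backscattering amplitude, and
\begin{equation}
E_k=v_R|k|\sqrt{\lambda_k},\qquad \lambda_k=1+2\chi K_0(|k|w).
\end{equation}
Here $v_R$ is the edge velocity and $\chi=\nu e^2/\pi\epsilon v_R$ measures the inter-edge interaction. We keep $\nu$ and $0<\chi<1$ fixed. For $kw\ll1$ one has $K_0(kw)\approx\ln(2e^{-\gamma}/kw)$, with $\gamma$ Euler's constant.

Writing $\varphi=\sum_n\varphi_ne^{-i\omega_n\tau}$ and integrating out the field away from the constriction gives
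\begin{equation}
S=\sum_{n\ge1}n\,\zeta(\omega_n)|\varphi_n|^2-v_0\int_0^\beta d\tau\cos\varphi .
\label{S}
\end{equation}
The impedance $\zeta$ is determined by
\begin{equation}
\frac1{\zeta(\omega)}=\frac2\pi\int_0^\infty\! dE\,\frac{\omega\,\sigma(E)}{\omega^2+E^2},\quad
\sigma(E_k)=\frac{\nu v_R}{dE_k/dk}.
\label{zeta}
\end{equation}
Since $\lambda_k\ge1$, we have $\zeta\ge1/\nu$. A smooth high-energy cutoff on $\sigma$ is understood.

The current is $J=\langle\dot\varphi\rangle/2\pi$. The electrochemical potential of either edge drops across the constriction by $V=2\pi v_0\langle\sin\varphi\rangle$. In units of $h/e^2$ the dc resistance of the constriction is $R=\lim_{J\to0}V/2\pi J$. Adding the Hall voltage gives the conductance between the incoming edges,
\begin{equation}
G=(\nu^{-1}+R)^{-1}.
\label{G}
\end{equation}

We first collect the low-frequency properties of the kernel. Let $\lambda$ be the value of $\lambda_k$ at $E_k=\omega_T\equiv\pi e^{-\gamma}T$. At low temperature it is the large root of
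\begin{equation}
\lambda-\chi\ln\lambda=1+2\chi\ln\frac{T_0}{T},\qquad T_0\equiv\frac{2v_R}{\pi w}.
\label{lambda}
\end{equation}
The group velocity is $v_R(\lambda-\chi)/\sqrt\lambda$, so that $1/\sigma(\omega_T)$ equals
\begin{equation}
z\equiv\frac{\lambda-\chi}{\nu\sqrt\lambda}.
\label{z}
\end{equation}
Our expansion parameter is $1/z$. The symbol $\simeq$ will mean that the ratio of two quantities tends to one, and $C,c$ will denote positive constants.

In the variable $u=\ln(E/\omega)$, Eq.~(\ref{zeta}) averages $\sigma$ with the even weight $1/(\pi\cosh u)$. Taylor expansion then gives $\zeta(\omega_T)=z+O(z^{-3})$. Both $\zeta^2$ and $\sigma^{-2}$ have bounded derivatives with respect to $\ln\omega$ below the cutoff. Hence
\begin{equation}
|\zeta(\omega)-z|\le \frac Cz\Bigl(1+\Bigl|\ln\frac\omega T\Bigr|\Bigr),
\label{slow}
\end{equation}
and the same bound holds for $1/\sigma$. With $\ell=\ln(T_0/T)$, Eq.~(\ref{lambda}) gives $d\ell=(\lambda-\chi)d\lambda/2\chi\lambda$. Up to constants of integration,
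\begin{gather}
\int\frac{d\ell}{z}=\frac{\nu\sqrt\lambda}{\chi},\qquad
\int z\,d\ell=\Phi(\lambda)+O(z^{-1}),\nonumber\\
\Phi(\lambda)\equiv\frac{\lambda^{3/2}}{3\nu\chi}-\frac{2\sqrt\lambda}{\nu}.
\label{Phi}
\end{gather}

The modes with $n\ne0$ reduce the barrier by a factor $e^{-D}$, where $D=\sum_{n\ge1}1/[n\zeta(\omega_n)]$. Using $\sum_{n\le N}1/n\approx\ln N+\gamma$ and Eq.~(\ref{Phi}), the reduced barrier in units of $T$ is
\begin{equation}
X\equiv\frac{v_0}{T}e^{-D}=\frac{\bar v}{T}\,2^{1/z}e^{-\nu\sqrt\lambda/\chi}\,[1+O(z^{-3})].
\label{X}
\end{equation}
The amplitude $\bar v\propto v_0$ absorbs the cutoff and does not depend on $T$. We define the pinning temperature $T_*$ by $X=z$, and a star will denote values at $T_*$.

We can now calculate the resistance, beginning with the range in which $X$ stays bounded as $z\to\infty$. Without the barrier, $[\varphi(t),\varphi(0)]=-iK(t)$ and $\langle[\varphi(t)-\varphi(0)]^2\rangle=2B(t)$, where
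\begin{align}
K(t)&=4\int_0^\infty\frac{d\omega}{\omega}\,\sigma(\omega)\sin\omega t,\nonumber\\
B(t)&=2\int_0^\infty\frac{d\omega}{\omega}\,\sigma(\omega)\coth\frac{\omega}{2T}\,(1-\cos\omega t).
\end{align}
We drive the bar by adding $2\pi Jt$ to the free field. The barrier changes $\langle\dot\varphi\rangle$ by $-K(\infty)v_0\langle\sin\varphi\rangle$. Since $K(\infty)=2\pi\sigma(0)=0$, the parameter $J$ is the actual current. Expanding the Heisenberg operator in nested commutators gives
\begin{align}
\langle e^{i\varphi(t_0)}\rangle={}&\sum_n(-v_0)^n\sum_{\{q\}}\int_{t_0>t_1>\dots>t_n}\!\!dt_1\cdots dt_n\nonumber\\
&\times\prod_{k=1}^nq_k\sin\Bigl[\tfrac12\sum_{j<k}q_jK(t_j-t_k)\Bigr]\nonumber\\
&\times e^{\sum_{j<k}q_jq_kB(t_j-t_k)+2\pi iJ\sum_jq_jt_j}.
\label{series}
\end{align}
Here $q_0=1$, $q_j=\pm1$ and $\sum_{j=0}^nq_j=0$. Let $Q_k=q_0+\dots+q_{k-1}$, and let $Q(t)$ be the step function equal to $Q_k$ for $t_k<t<t_{k-1}$.

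The natural time variable is $s=2\pi Tt/z$. At fixed $s>0$, Eq.~(\ref{slow}) implies
\begin{equation}
zK\to2\pi,\qquad B-2D\to s .
\label{limit}
\end{equation}
By neutrality, the constant $2D$ turns each factor $v_0$ in $V$ into $XT$.

Consider first the terms in which no $Q_k$ vanishes. The limit (\ref{limit}) can be taken under the integral, because neither short nor long times contribute. For $t<1/T$ we have $e^{2D-B}\le C(Tt)^{-2\nu}$, while $zK$ grows at most logarithmically. The collapse of $m\ge2$ vertices is therefore integrable, since $m\nu<m-1$. Its weight in the variables $s$ is $O(z^{1-m})$. At long times we write the Gaussian factor as
\[
\exp\Bigl[-\int_0^\infty d\omega\,\sigma\,\omega\coth\frac{\omega}{2T}\,|\hat Q(\omega)|^2\Bigr].
\]
If the vertices span a time $t$, a fixed fraction of $\int|\hat Q|^2d\omega$ lies at $\omega>c/t$. Because $|Q|\ge1$, the factor decays at least as $\exp(-cs/\sqrt{\ln s})$, uniformly in $z$.

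In the limit, the $k$th vertex supplies a factor $-Xq_kQ_k/2$. The $k$th interval supplies $1/(Q_k^2-ip_0Q_k)$, where $p_0=zJ/T$. These terms thus contribute $X\,{\rm Im}\,m_1(p_0)$ to $V/2\pi T$, where
\begin{equation}
m_Q(p)=\sum_{\rm walks}\prod_k\frac{-Xq_k/2}{Q_k-ip}.
\end{equation}
The sum runs over walks that start at $Q$ and stop on first reaching zero. Separating the first step gives $(Q-ip)m_Q=\frac X2(m_{Q-1}-m_{Q+1})$ with $m_0=1$. This is the recursion for modified Bessel functions, and its power series solution is
\begin{equation}
m_Q(p)=I_{Q-ip}(X)/I_{-ip}(X).
\end{equation}

In the remaining terms $Q(t)$ vanishes on some intervals, which divide the vertices into neutral clusters. For a Luttinger liquid such terms are zero because $K$ is constant~\cite{BLZ}. Here they cannot be dropped, since the bar has a long memory and the dc limit precedes the limit $z\to\infty$. Put $h(s)=(z/2\pi)\,dK/ds$. We have $tK'(t)=-4\int d\omega\,\sigma'(\omega)\sin\omega t$, where $\omega\sigma'=O(\sigma^3)$ varies slowly. Together with $K(\infty)=0$ this gives, for $s\ge1$,
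\begin{equation}
|h(s)|\le\frac{C}{z^2s},\qquad\int_1^\infty h(s)\,ds\to-1 .
\label{h}
\end{equation}
Moreover $B'=TK$ for $t\gg1/T$, so that $d^2B/ds^2=h$ there.

A neutral cluster therefore couples to earlier vertices in two ways. It adds $\int ds\,Q(s)h(s-s_k)$ to $Q_k$ in the sine belonging to vertex $k$. It also adds $-\iint ds\,ds'\,Q(s)Q(s')h(s-s')$ to the exponent. Expanding in these couplings produces graphs of clusters joined by lines $h$. The condition that clusters do not overlap acts as an additional short-range line. The sine at the latest vertex of each cluster, other than the one containing $t_0$, vanishes unless a line is attached to it. All graphs are thus connected.

Suppose that a graph stays connected when any one line is cut. If its clusters move apart in $m$ groups, at least $m$ lines join the groups, while there are only $m-1$ relative times. By Eq.~(\ref{h}) the integral converges, and it vanishes as $z\to\infty$. The same applies to any such part of a larger graph, so only trees survive.

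In a tree, each branch is attached to a later cluster through the sine at its own latest vertex. Let $\bar m$ be the sum of all trees with $q_0=1$. Summing a branch over its position and over the sign of its latest vertex gives
\[
-\frac X2(\bar m-\bar m^*)\int h\,ds\int Q\,ds=iX\,{\rm Im}\,\bar m\int Q\,ds .
\]
The branches exponentiate. Since the drive enters as $\exp(ip_0\int Q\,ds)$, their only effect is to replace $p_0$ by $p=p_0+X\,{\rm Im}\,\bar m$, with $\bar m=m_1(p)$.

The Wronskian of $I_{\pm ip}$ gives $X\,{\rm Im}\,m_1=p-\sinh(\pi p)/\pi|I_{ip}|^2$. The current-voltage curve is then
\begin{equation}
J\simeq\frac Tz\,\frac{\sinh\pi p}{\pi|I_{ip}(X)|^2},\qquad V=2\pi(Tp-zJ).
\end{equation}
Differentiating with respect to $J$ only inserts a factor $\int Q\,ds$, which does not affect the estimates above. The linear resistance is therefore
\begin{equation}
R\simeq z\,[I_0(X)^2-1]\qquad(X\ \text{bounded}).
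\label{classical}
\end{equation}
These are the functions that describe classical phase diffusion in an overdamped Josephson junction~\cite{AH}.

We turn next to the opposite limit $T\to0$, where the barrier may have any strength. The phase is pinned and occasionally slips by $\pm2\pi$, transferring one electron. If $\kappa$ is the equilibrium rate in each direction, detailed balance gives
\begin{equation}
1/R\simeq2\pi\kappa/T .
\label{hop}
\end{equation}
The memory of the bar does not spoil this relation. A slip leaves behind a voltage of order $1/zt$. Its average over earlier slips is the electrostatic drop along the bar, which is not part of $V$. Its variance is at most of order $\kappa T/z^2\ll T^2$, so successive slips are independent.

A slip is a kink in imaginary time~\cite{FZ}. Its fugacity $t_R$ and its smooth form factor $f(\omega)$, with $f(0)=1$, include all short-time processes and become independent of $T$. Inserting a kink and an antikink at separation $\tau$ into Eq.~(\ref{S}) gives
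\begin{gather}
W(\tau)=2\sum_{n\ge1}\frac{\zeta(\omega_n)f(\omega_n)}{n}(1-\cos\omega_n\tau),\nonumber\\
\kappa\simeq t_R^2\int_{-\infty}^{\infty}dt\,e^{-W(\beta/2+it)} .
\label{golden}
\end{gather}
Corrections from the finite duration $\tau_0$ of a kink are at most of order $zT\tau_0$. The transfer of two electrons at once costs $4W$ and is negligible.

Only odd $n$ contribute to $W(\beta/2)$, and the sum of $1/n$ over odd $n\le N$ approaches $\frac12\ln(2e^\gamma N)$. Hence
\begin{align}
W(\beta/2)&=2\int_{\omega_T}^\infty\frac{d\omega}{\omega}\,\zeta f+O(z^{-1})\nonumber\\
&=2\Phi(\lambda)+{\rm const}+O(z^{-1}).
\end{align}
This is the reason for our choice of $\omega_T$. Any other choice would leave an error of order $z$.

For the time dependence we use $\rho(\omega)={\rm Re}\,\zeta(-i\omega)\ge0$, which equals $\sigma^{-1}[1+O(\sigma^4)]$ at low frequency:
\begin{equation}
W(\tfrac\beta2+it)-W(\tfrac\beta2)=2\int_0^\infty\! d\omega\,\frac{\rho(\omega)(1-\cos\omega t)}{\omega\sinh(\omega/2T)} .
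\label{curv}
\end{equation}
For $T|t|\le1$ the right side equals $2z\ln\cosh(\pi Tt)\,[1+O(z^{-2})]$. For $T|t|\ge1$ it exceeds $czT|t|$. Laplace's method thus gives a factor $1/(T\sqrt{\pi z})$ for the time integral, and
\begin{equation}
G\simeq\frac1R\simeq\frac{A}{T^2\sqrt z}\exp\Bigl[-\frac{2\lambda^{3/2}}{3\nu\chi}+\frac{4\sqrt\lambda}{\nu}\Bigr].
\label{lowT}
\end{equation}
The barrier enters only through the constant $A$, which we shall determine for $T_*\ll T_0$.

It remains to connect Eqs.~(\ref{classical}) and (\ref{lowT}). Put $y=X/z$ and suppose that $X\gg1$ and $y\le z^2$. Slips are again rare, so Eq.~(\ref{hop}) holds. Their rate is given by the semiclassical formula for damping with memory~\cite{rate},
\begin{equation}
\kappa\simeq\min\Bigl(T,\frac{\Omega}{2\pi}\Bigr)\frac{|Z_b|}{Z_0}.
\label{rate}
\end{equation}
Here $Z_0$ is the functional integral around one minimum, and $Z_b$ is the full steepest-descent integral through the saddle leading to the next. The growth rate $\Omega$ at the barrier top obeys $\Omega\zeta(\Omega)=2\pi XT$. By Eq.~(\ref{slow}), $\Omega\simeq2\pi Ty$.

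We first evaluate Eq.~(\ref{rate}) with $\zeta(\omega_n)$ replaced by $z$ at fixed $X$, and then estimate the error. Let $\alpha=2\pi T\tau$, let a bar denote the average over $\alpha$, and let $|\partial|$ multiply $e^{in\alpha}$ by $|n|$. We keep the modes $|n|\le N$, so that to one loop $v_0/T=X+y(\ln N+\gamma)$. The action, measured from the minimum, is
\begin{equation}
S=\frac z2\,\overline{\varphi|\partial|\varphi}+y\,(z+\ln N+\gamma)\,\overline{(1-\cos\varphi)} .
\label{Sohm}
\end{equation}
Saddles obey $|\partial|\varphi+y\sin\varphi=0$, and the fluctuation operator is ${\cal L}=|\partial|+y\cos\varphi$. At the minimum its eigenvalues are $|n|+y$.

For $y<1$ the saddle is $\varphi=\pi$, with eigenvalues $|n|-y$. At large $N$ the product $\prod_{n=1}^N(n+y)/(n-y)$ equals $N^{2y}\Gamma(1-y)/\Gamma(1+y)$. The cutoff cancels, leaving
\begin{equation}
\frac1R\simeq2\pi y\,\frac{\Gamma(1-y)}{\Gamma(1+y)}\,e^{-2X-2\gamma y}.
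\label{act}
\end{equation}
This holds for $1-y\gg z^{-1/2}$.

Near $y=1$ the mode $\varphi_1$ is soft. There are no cubic terms at $\varphi=\pi$, so its action is $z(1-y)|\varphi_1|^2+z|\varphi_1|^4/4$. Integrating over $r=z|\varphi_1|^2/2$ replaces the pole of Eq.~(\ref{act}) and gives, for $|y-1|\ll z^{-1/3}$,
\begin{equation}
\frac1R\simeq4\pi e^{-2X-2\gamma}\int_0^\infty dr\,e^{2(y-1)r-r^2/z}.
\label{cross}
\end{equation}

For $y>1$ put $b=(y-1)/(y+1)$, $\xi=e^{i\alpha}$ and $\Delta=|1-b\xi^2|^2$. The saddle is Korshunov's solution~\cite{Korshunov},
\begin{equation}
\varphi=\pi+4\sum_{n\ {\rm odd}}\frac{b^{n/2}}{n}\sin n\alpha .
\label{bounce}
\end{equation}
Summing the series, one finds
\begin{gather*}
|\partial|\varphi=-y\sin\varphi=4\sqrt b\,(1+b)\sin\alpha/\Delta,\\
y(1-\cos\varphi)=2(1-b^2)/\Delta .
\end{gather*}
The last expression has average 2. The action (\ref{Sohm}) is therefore $2z(1+\ln y)+2(\ln N+\gamma)$.

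The spectrum of ${\cal L}=|\partial|+y-2(1-b^2)/\Delta$ is explicit. For $m\ge0$ the unimodular function $\xi^m(\xi^2-b)/(1-b\xi^2)$ has no negative harmonics, and its phase has derivative $m+2(1-b^2)/\Delta$. It and its complex conjugate thus have eigenvalue $m+y$. Substitution shows that $1/\Delta$, $\cos\alpha/\Delta$ and $\sin\alpha/\Delta$ have eigenvalues $-1/y$, $0$ and $y-1/y$. At $y=1$ these functions reduce to the full set of Fourier modes, so by continuity none is missing.

With the zero mode omitted, the ratio of the determinants at the minimum and at the saddle has modulus $N^4y/(y^2-1)$. The zero mode contributes
\[
\bigl[2\pi z\,\overline{(\partial_\alpha\varphi)^2}\bigr]^{1/2}=\bigl[4\pi z(y^2-1)/y\bigr]^{1/2}.
\]
The cutoff again cancels, and for $y-1\gg z^{-1/2}$
\begin{equation}
\frac1R\simeq4\pi^{3/2}e^{-2\gamma}\sqrt z\,(ey)^{-2z}.
\label{tun}
\end{equation}

We now restore the frequency dependence of $\zeta$. The classical action of the constant saddle is unchanged. That of the saddle (\ref{bounce}) changes, to first order, by
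\begin{equation}
4\sum_{n\ {\rm odd}}[\zeta(\omega_n)-z]\frac{b^n}{n}=O\Bigl(\frac{\ln^2(1+y)}{z}\Bigr),
\end{equation}
where we used Eq.~(\ref{slow}). The displacement of the saddle contributes still less. By symmetry it involves only $\sin n\alpha$ with odd $n$, and on these functions ${\cal L}\ge y-1/y$.

In the fluctuations, the only sum sensitive to high frequencies is $D$, which is included exactly in $X$. The other sums converge at $n\sim1+y$, where the propagators change by a relative amount $O(z^{-2}\ln z)$. The small eigenvalue $-1/y$ at large $y$ needs separate treatment. It belongs to the separation of the two kinks in Eq.~(\ref{bounce}), which we treat as a collective coordinate. By Eq.~(\ref{curv}) the curvature in this coordinate changes by a relative amount $O(z^{-2})$. Equations (\ref{act}), (\ref{cross}) and (\ref{tun}) therefore hold for the Coulomb problem throughout $y\le z^2$, with an additional relative error $O(z^{-1}\ln^2z)$.

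At $y=z^2$ we have $zT\tau_0\sim z/y\ll1$, so Eqs.~(\ref{lowT}) and (\ref{tun}) are both valid. From Eq.~(\ref{X}), $d\ln y/d\ell=1-1/z+O(z^{-2})$, while $dz/d\ell=O(1/z)$. At this point, therefore,
\begin{align}
z(1+\ln y)={}&z_*+\Phi(\lambda)-\Phi(\lambda_*)\nonumber\\
&-\ln(T_*/T)+O(z^{-1}\ln^2z).
\label{match}
\end{align}
Comparing the two expressions fixes the amplitude,
\begin{equation}
A\simeq4\pi^{3/2}e^{-2\gamma}\,z_*T_*^2\,e^{2\Phi(\lambda_*)-2z_*}.
\label{A}
\end{equation}

All of these results can be combined in one formula. Borrowing the thermal weight that appears in the Luttinger liquid solution~\cite{FLS}, we define
\begin{equation}
M(z,X)=\int_{-\infty}^\infty\frac{du}{2\cosh^2u}\,
\frac{e^{-2\gamma X_u/z}}{I_0(X_u)^2\,\Gamma(1+X_u/z)^2},
\label{M}
\end{equation}
where $X_u=Xe^{u/z}$. Our main result is
\begin{equation}
R\simeq\begin{cases}
z\,\Bigl[\dfrac1{M(z,X)}-1\Bigr],&T\ge T_*,\\[3mm]
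z_*\Bigl[\dfrac1{F\,M(z_*,\tilde X)}-1\Bigr],&T\le T_*,
\end{cases}
\label{main}
\end{equation}
with $\tilde X=z_*(T_*/T)^{1-1/z_*}$ and
\begin{equation}
F=\Bigl(\frac{z_*}{z}\Bigr)^{1/2}\Bigl(\frac{T_*}{T}\Bigr)^{2z_*}e^{-2[\Phi(\lambda)-\Phi(\lambda_*)]}.
\end{equation}
The ratio of the two sides of Eq.~(\ref{main}) tends to one as $\max(T,T_*)/T_0\to0$, uniformly in $T/T_*$. The conductance follows from Eq.~(\ref{G}).

To verify Eq.~(\ref{main}) we evaluate $M$ in each range. For bounded $X$ we have $M\to I_0(X)^{-2}$, and $1-M\simeq X^2/2$ when $X$ is also small. This reproduces Eq.~(\ref{classical}). For large $X$ we use $I_0(X)^{-2}\simeq2\pi Xe^{-2X}$. If $y<1$, then $e^{-2X_u}\simeq e^{-2X-2yu}$, and
\[
\int_{-\infty}^{\infty}\frac{du\,e^{-2yu}}{2\cosh^2u}=\Gamma(1+y)\Gamma(1-y)
\]
gives Eq.~(\ref{act}). Near and above $y=1$ the integral is dominated by large negative $u$, where the weight is $2e^{2u}$. Expanding $X_u$ to second order in $r=-u$ gives Eq.~(\ref{cross}). For larger $y$ the integrand peaks at $X_u=z$, and Laplace's method gives Eq.~(\ref{tun}).

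For $T\le T_*$ and $y\le z^2$, the estimates behind Eq.~(\ref{match}) show that $F\simeq1$ and that $(z,X)$ may be replaced by $(z_*,\tilde X)$. For $y\ge z^2$ the second line of Eq.~(\ref{main}) reduces to Eq.~(\ref{lowT}) with the amplitude (\ref{A}). These ranges exhaust all values of $T/T_*$. As a check, the real-time result (\ref{classical}) and the imaginary-time result (\ref{act}) were derived independently, and both give $1/R\simeq(2\pi X/z)e^{-2X}$ for $1\ll X\ll z$.

Equation (\ref{main}) shows that the single crossover of the Luttinger liquid splits into three stages. The conductance has fallen to $\nu/2$ already at $X^2\simeq2/\nu z$, or $T\sim z^{3/2}T_*$. Between $T\sim zT_*$ and $T_*$ transport is activated, over a barrier $2XT$ that depends only weakly on temperature. Tunneling takes over below $T_*$.

If $v_0$ is tuned through zero at a resonance, the central part of the line becomes a Lorentzian,
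\begin{equation}
G\simeq\frac{\nu}{1+\sqrt\lambda\,X^2/2},
\end{equation}
with a width in $v_0$ proportional to $T\lambda^{-1/4}e^{\nu\sqrt\lambda/\chi}$. Its tails are exponential for $1\ll X<z$. This line shape assumes that a term $\cos2\varphi$ in the barrier is negligible. Such a term eventually suppresses the peak itself~\cite{MaG}.

We may also compare Eq.~(\ref{lowT}) with the law $G_{\rm MG}\propto T^{-2}\exp(-2\lambda_0^{3/2}/3\nu\chi)$ of Refs.~\cite{MG,IN}, in which $\lambda_0=1+2\chi\ln(T_0/T)$. Inserting $\lambda=\lambda_0+\chi\ln\lambda_0+O(\lambda_0^{-1}\ln\lambda_0)$, we find as $T\to0$
\begin{equation}
\frac{G}{G_{\rm MG}}\propto\lambda_0^{-1/4}\exp\Bigl[-\frac{\sqrt{\lambda_0}}{\nu}\,(\ln\lambda_0-4)\Bigr].
\end{equation}
The leading term of $\ln G$ is confirmed, but the ratio tends to zero. Treating $T_0$ as a fitting parameter changes the exponent only by a multiple of $\sqrt{\lambda_0}$, and so cannot remove the difference. The logarithm arises because a thermal plasmon has a wave vector of order $T/v_R\sqrt\lambda$ rather than $T/v_R$.

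The approach to the asymptotic regime is logarithmically slow, which limits a direct comparison with experiment. For the sample of Ref.~\cite{Milliken}, Moon and Girvin estimated $v_R=10^5\,$m/s, $\chi=0.18$ and $w=60\,\mu$m. Equation (\ref{lambda}) then gives $T_0\approx8\,$mK, so that sample does not test our results. With the same $v_R$ and $\chi$, a $\nu=1/3$ bar of width $1\,\mu$m has $T_0\approx0.5\,$K, and $z\approx4.5$ at $10\,$mK. Contacts and screening gates would have to lie beyond the distance $zv_R\sqrt\lambda/2\pi T$, about $100\,\mu$m in this example.

At such values of $z$ the corrections to Eq.~(\ref{M}) are appreciable. One can then replace $M(z,X)$ by the exact normalized conductance~\cite{FLS,BLZ} of a Luttinger liquid with parameter $1/z$ and reduced barrier $X$. This leaves the limit of Eq.~(\ref{main}) unchanged and makes it exact at $\chi=0$ as well. We have not determined the error of the resulting formula at intermediate $z$.

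In summary, we have obtained the conductance of a constriction in the Coulomb-dominated regime from weak backscattering through activation to tunneling, with the tunneling amplitude expressed in terms of the backscattering amplitude. We have also found the low-temperature law, with its prefactor, for a barrier of any strength. A long, narrow Hall bar far from screening gates would be the natural place to look for the activated regime.

\end{document}
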